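\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\pro}[2]{\langle #1, #2 \rangle}
\newcommand{\card}[1]{\lvert #1 \rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{R}}
\newcommand{\MR}{M_{\R}}
\newcommand{\NR}{N_{\R}}
\newcommand{\fan}{\triangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rvol}{rvol}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Folding reflexive polytopes and\\reductive automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

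\maketitle

\begin{abstract}
We give a short proof of Nill's criteria for a complete toric variety, or a
Gorenstein toric Fano variety, to have a reductive automorphism group. Every
Demazure root of a reflexive polytope yields a linear map that folds the part
of the polytope on one side of a hyperplane into the part on the other side.
The root is semisimple exactly when this map is a symmetry. The criteria on
barycenters, sums of lattice points and facets all follow from this
observation.
\end{abstract}

\section*{Introduction}

Two theorems of K\"ahler geometry connect the automorphism group of a toric
Fano manifold with the barycenter of its reflexive polytope (see \cite{Mat57},
respectively \cite{Mab87,WZ04}):

\begin{theorem*}[Matsushima 1957]
A Fano manifold carrying an Einstein-K\"ahler metric has a reductive
automorphism group.
\end{theorem*}

\begin{theorem*}[Mabuchi 1987, Wang/Zhu 2004]
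A toric Fano manifold carries an Einstein-K\"ahler metric exactly when its
reflexive polytope has barycenter zero.
\end{theorem*}

Batyrev had conjectured the implication obtained by combining them. Nill
proved it by convex geometry, and allowed singularities:

\begin{theorem*}[Nill 2004]
A Gorenstein toric Fano variety whose reflexive polytope has barycenter zero
has a reductive automorphism group.
\end{theorem*}

This is one item of the main theorem \cite[Thm.~4.2]{Nil06}, which for
Gorenstein toric Fano varieties lists seven equivalent and seven sufficient
conditions. We reprove that theorem in full (see Theorem \ref{main}).

Nill treats the barycenter by approximating the polytope with thin prisms
parallel to a root, passing to the limit, and reducing the general case to a
special one by a polyhedral subdivision. He uses separate arguments for the
sum of the lattice points, for the dual polytope and for the facets, among
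them Minkowski's relation between facet volumes. The recent survey of Jin,
Rubinstein and Zhang \cite[Sect.~6]{JRZ25} refers to Nill for the
combinatorial proof of the barycenter criterion, and gives another one for
manifolds that goes through the automorphism group and its structure theory.

Our proof rests on one linear map. Let $m$ be a root of a reflexive polytope
$P$, i.e., a lattice point in the relative interior of a facet. Reductivity
means that $-m$ is always a root as well. Take inner facet normals $u,v$ with
$\pro{u}{m}=-1$ and $a:=\pro{v}{m}\geq 1$, and put
\[s(x):=x+\pro{u-v}{x}\,m.\]
The hyperplane $u=v$ cuts $P$ into two parts. The map $s$ sends one part into
the other and multiplies distances from the hyperplane by $a$. If the
barycenter is zero, the two parts balance, so $s$ can neither stretch nor leave
anything uncovered. Hence $s$ is a symmetry of $P$, and $s(m)=-m$ is a root.
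The same reasoning applies to lattice points in place of volume, and to the
transpose of $s$ on the dual polytope. Restricting $s$ to a facet gives the
remaining criteria.

When $-m$ is already known to be a root, $s$ is the Weyl group reflection that
goes back to Demazure \cite[\S4, Prop.~11]{Dem70}. Moving points parallel to a
root is also the idea behind \cite[Lemmas 4.7--4.10]{Nil06}. What we add is
that $s$ still folds both $P$ and its dual when $m$ is an arbitrary root, and
that this is enough to prove the criteria.

The first section sets up notation. The second recalls Demazure roots and a
short lemma of Nill, which settles the criteria for general complete fans; here
we keep his argument. In the third section the folding map is constructed,
and in the fourth the theorem is stated and proved.

\section{Notation and conventions}

Let $M$ and $N$ be dual lattices of rank $d\geq1$, with real extensions $\MR$
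and $\NR$ and pairing $\pro{\cdot}{\cdot}$. For a complete fan $\fan$ in $\NR$
we write $X(N,\fan)$ for its complex toric variety and $V\subseteq N$ for the
set of primitive generators of its rays.

A $d$-dimensional lattice polytope $P\subseteq\MR$ with $0$ in its interior is
{\em reflexive}, if its dual
\[P^*:=\{y\in\NR \,:\, \pro{y}{x}\geq-1 \text{ for all } x\in P\}\]
is a lattice polytope too. The toric varieties $X_P$ given by the normal fans
of reflexive polytopes are the Gorenstein toric Fano varieties \cite{Bat94}.
For such a fan $V$ is the set of vertices of $P^*$, the polytope $P$ is cut
out by the inequalities $\pro{v}{x}\geq-1$ for $v\in V$, and its facets are
\[F_v:=\{x\in P \,:\, \pro{v}{x}=-1\},\qquad v\in V.\]

For a $d$-dimensional lattice polytope $Q$ let $b_Q$ be its barycenter and
$\sigma_Q$ the sum of its lattice points. The volume $\vol$ gives a
fundamental cell of the lattice measure one, and so does the {\em relative
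lattice volume} $\rvol$ inside an affine lattice hyperplane. Thus a pyramid
with apex $x\in P$ over a $(d-1)$-dimensional polytope $G\subseteq F_v$
satisfies
\begin{equation}\label{pyramid}
d\cdot\vol(\conv(x,G))=(1+\pro{v}{x})\,\rvol(G).
\end{equation}

\section{Roots of a complete fan}

{\em In this section $\fan$ is any complete fan in $\NR$.}

\begin{definition}
A point $m\in M$ is a {\em root}, if $\pro{u}{m}=-1$ for one $u\in V$ and
$\pro{v}{m}\geq0$ for all other $v\in V$. The roots form a finite set $\J$.
A root $m$ is {\em semisimple}, if $-m\in\J$, and $\fan$ is {\em semisimple},
if all its roots are.
\end{definition}

The following standard fact is due to Demazure \cite{Dem70} for nonsingular
varieties. For the singular case see \cite{Cox95,Bue96,BG99} and also
\cite{SMS18}. We use it only to translate the word `reductive'.

\begin{proposition}\label{dictionary}
The algebraic group $\Aut(X(N,\fan))$ is reductive exactly when $\J=-\J$.
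\end{proposition}

The next observation is \cite[Lemma 4.5]{Nil06}.

\begin{lemma}\label{count}
Let $m\in\J$. Then $\pro{v}{m}\geq1$ for some $v\in V$, and
$\sum_{v\in V}\pro{v}{m}\geq0$. The sum is zero exactly when $m$ is semisimple.
\end{lemma}

\begin{proof}
Since $V$ spans $\NR$ positively and $m\neq0$, one of the integers
$\pro{v}{m}$ is positive. The only negative one is a single $-1$. So their sum
is non-negative, and it vanishes exactly when the only positive one is a
single $1$. This is the condition for $-m$ to be a root.
\end{proof}

\section{Folding a reflexive polytope along a root}

{\em In this section $P\subseteq\MR$ is a reflexive polytope.}

By the description of $P$ through inequalities, the roots of its normal fan
are the lattice points in the relative interiors of its facets.

\begin{definition}\label{def}
Let $m\in\J$, and let $u,v\in V$ satisfy $\pro{u}{m}=-1$ and
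$a:=\pro{v}{m}\geq1$. Put $w:=u-v$. The {\em folding map} $s$ of $\MR$ and its
transpose $s^*$ on $\NR$ are
\[s(x):=x+\pro{w}{x}\,m,\qquad s^*(y):=y+\pro{y}{m}\,w.\]
\end{definition}

Both maps send lattice points to lattice points, and they fix the hyperplanes
$w^\perp$, respectively $m^\perp$, pointwise. From $\pro{w}{m}=-1-a$ we get
\begin{equation}\label{basic}
s(m)=-a\,m,\qquad s^*(w)=-a\,w,\qquad \det s=-a.
\end{equation}

\begin{lemma}\label{fold}
In the situation of Definition \ref{def}:
\begin{enumerate}
\item If $x\in P$ and $\pro{w}{x}\geq0$, then $s(x)\in P$. Moreover
$s(F_v)\subseteq F_u$.
\item If $y\in P^*$ and $\pro{y}{m}\leq0$, then $s^*(y)\in P^*$.
\item $m$ is semisimple $\iff$ $s(P)=P$ $\iff$ $s^*(P^*)=P^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Adding a non-negative multiple of $m$ to $x$ preserves every defining
inequality of $P$, except possibly that of $u$. For this one we have
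$\pro{u}{s(x)}=\pro{v}{x}\geq-1$. If $x\in F_v$, then
$\pro{w}{x}=\pro{u}{x}+1\geq0$, and the same equation gives $s(x)\in F_u$.

2. For $x\in P$ we have
\[\pro{s^*(y)}{x}=\pro{y}{s(x)}=\pro{y}{x}+\pro{y}{m}\pro{w}{x}.\]
If $\pro{w}{x}\geq0$, the middle expression is at least $-1$ by 1. Otherwise
the right one is at least $\pro{y}{x}\geq-1$.

3. The last two conditions are equivalent by duality. If $m$ is semisimple,
then $a=1$ and $m$ vanishes on $V\setminus\{u,v\}$. So $s^*$ exchanges $u$ and
$v$ and fixes the other vertices of $P^*$. Conversely, if $s(P)=P$, then
$a=\card{\det s}=1$, and $-m=s(m)$ lies in the relative interior of the facet
$s(F_u)$.
\end{proof}

\begin{example}
The triangle $P=\conv((-2,1),(2,1),(0,-1))$ belongs to $\mathbb{P}(1,1,2)$.
Take $u=(0,-1)$ and $v=(1,1)$. For the root $(1,1)$ the map $s$ sends the part
$w\geq0$ onto the part $w\leq0$, but stretches it by $a=2$. For the root
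$(0,1)$ we have $a=1$, but the image misses the vertex $(2,1)$. These are the
two ways in which a fold can fail to be a symmetry.
\end{example}

\section{The criteria for reductivity}

\begin{theorem}[Nill]\label{main}
\leavevmode
\begin{enumerate}
\item For a complete fan $\fan$ these statements are {\em equivalent}:
\begin{enumerate}
\item[\rm(a)] $\fan$ is semisimple, that is, $\Aut(X(N,\fan))$ is reductive;
\item[\rm(b)] $\sum_{m\in\J}m=0$;
\item[\rm(c)] $\sum_{v\in V}\pro{v}{m}=0$ for every $m\in\J$.
\end{enumerate}
They hold whenever $\sum_{v\in V}v=0$.

\item If $\fan$ is the normal fan of a reflexive polytope $P$, they are also
{\em equivalent} to each of:
\begin{enumerate}
\item[\rm(d)] $\pro{\sigma_{P^*}}{m}=0$ for every $m\in\J$;
\item[\rm(e)] $\pro{b_{P^*}}{m}=0$ for every $m\in\J$;
\item[\rm(f)] $\rvol(F_v)=\rvol(F_u)$ whenever $u,v\in V$ and $F_u$ contains a
root $m$ with $\pro{v}{m}>0$;
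\item[\rm(g)] $\card{F_v\cap M}=\card{F_u\cap M}$ for the same pairs $u,v$.
\end{enumerate}
Each condition below is {\em sufficient} for them:
\begin{enumerate}
\item[\rm i.] $b_P=0$;
\item[\rm ii.] $\sigma_P=0$;
\item[\rm iii.] $b_{P^*}=0$;
\item[\rm iv.] $\sigma_{P^*}=0$;
\item[\rm v.] $\sum_{v\in V}v=0$;
\item[\rm vi.] $\rvol(F_v)$ does not depend on $v\in V$;
\item[\rm vii.] $\card{F_v\cap M}$ does not depend on $v\in V$.
\end{enumerate}
Finally {\rm vi} implies {\rm v}, and {\rm vi} holds when $P$ is a smooth Fano
polytope, i.e., when the vertices of each facet form a basis of $M$.
\end{enumerate}
\end{theorem}

Two lemmas prepare the proof. The first says that a fold of a balanced
polytope is a symmetry.

\begin{lemma}\label{balance}
Let $Q\subseteq\R^d$ be a lattice polytope with $0$ in its interior, $f\neq0$
a linear form, and $Q^\pm:=\{x\in Q \,:\, \pm f(x)\geq0\}$. Let $t$ be an
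endomorphism of $\Z^d$, extended to $\R^d$, that fixes $\ker f$ pointwise and
satisfies
\[f\circ t=-af \;\text{ for some } a\geq1,\qquad t(Q^+)\subseteq Q.\]
Let $\mu$ be either the volume or the counting measure of $\Z^d$. Then
\[\int_Q f\,d\mu=0 \iff t(Q)=Q.\]
\end{lemma}

\begin{proof}
The map $t$ is diagonalisable with eigenvalues $1,\ldots,1,-a$. So it is
injective, $\card{\det t}=a$, and it is an involution if $a=1$.

If $t(Q)=Q$, then $a=1$. Hence $t$ preserves $Q$ and $\mu$ and changes the sign
of $f$, so the integral vanishes.

For the converse put $I:=\int_{Q^+}f\,d\mu$. This is positive, as $f>0$ at
some vertex of $Q$. We have $t(Q^+)\subseteq Q^-$, and the integral of $f$
over $t(Q^+)$ is at most $-aI$. Indeed, for the volume it equals $-a^2I$. For
the counting measure the images of the lattice points of $Q^+$ contribute
$-aI$, and $f\leq0$ at any further points. With $D:=Q^-\setminus t(Q^+)$ we
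obtain
\begin{equation}\label{moment}
\int_Q f\,d\mu\;\leq\;(1-a)\,I+\int_D f\,d\mu .
\end{equation}

Since $t$ fixes $\ker f$, we have $f<0$ on $D$. Moreover $\mu(D)>0$ unless $D$
is empty. For the volume this holds because $D$ is relatively open in the
$d$-dimensional polytope $Q^-$. For the counting measure, convexity of
$t(Q^+)$ forces a non-empty $D$ to contain a vertex of $Q^-$. This vertex lies
off $\ker f$, so it is a vertex of $Q$ and thus a lattice point.

Therefore the left side of (\ref{moment}) can only vanish if $a=1$ and
$D=\emptyset$. Then the involution $t$ exchanges $Q^+$ and $Q^-$.
\end{proof}

\begin{lemma}\label{facet}
In the situation of Definition \ref{def}:
\[m \text{ is semisimple}\iff\rvol(F_v)=\rvol(F_u)
\iff\card{F_v\cap M}=\card{F_u\cap M}.\]
\end{lemma}

\begin{proof}
We know $s(F_v)\subseteq F_u$ from Lemma \ref{fold}(1). If $m$ is semisimple,
then $s$ is a lattice automorphism of $P$ by Lemma \ref{fold}(3). So it maps
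$F_v$ onto $F_u$, and both equations hold.

Conversely, it suffices to deduce $a=1$ and $s(F_v)=F_u$ from either equation,
since then $-m=s^{-1}(m)$ lies in the relative interior of $F_v$. For the first
equation both claims follow from
\[a\,\rvol(F_v)=\rvol(s(F_v))\leq\rvol(F_u),\]
where we used (\ref{pyramid}) with $x=0$ and $\card{\det s}=a$. The second
equation makes the injection $s:F_v\cap M\to F_u\cap M$ bijective. Its image
then contains the vertices of $F_u$, so $s(F_v)=F_u$. It also contains $m$, so
$s^{-1}(m)=-m/a\in M$, and pairing with $u$ gives $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. The two formulations of (a) agree by Prop.~\ref{dictionary}, and (a) clearly
implies (b). The sums in (c) are non-negative by Lemma \ref{count}, and under
(b) they add up to zero, so (b) implies (c). The same lemma shows that (c)
implies (a). Finally $\sum_{v\in V}v=0$ implies (c), which also settles v.

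2. Let $m\in\J$. By Lemma \ref{count} there are $u,v$ as in Definition
\ref{def}; take any such pair. By (\ref{basic}) and Lemma \ref{fold}(1),(2) we
may apply Lemma \ref{balance} to
\[(Q,f,t)=(P,\,w,\,s)\qquad\text{and}\qquad(Q,f,t)=(P^*,\,-m,\,s^*).\]
The integral there is $\vol(Q)f(b_Q)$ or $f(\sigma_Q)$, depending on $\mu$. So
by Lemma \ref{fold}(3) each one of the equations
\begin{equation}\label{four}
\pro{w}{b_P}=0,\qquad\pro{w}{\sigma_P}=0,\qquad
\pro{b_{P^*}}{m}=0,\qquad\pro{\sigma_{P^*}}{m}=0
\end{equation}
is equivalent to $m$ being semisimple. Hence (d) and (e) are equivalent to
(a), and i--iv are sufficient. By Lemma \ref{facet} also (f) and (g) are
equivalent to (a), and vi and vii are sufficient.

For the last sentence of the theorem we recall why Minkowski's relation holds.
Summing (\ref{pyramid}) over all facets gives
\[d\cdot\vol(P)=\sum_{v\in V}(1+\pro{v}{x})\,\rvol(F_v)
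\qquad\text{for all } x\in P.\]
The linear part $\sum_{v\in V}\rvol(F_v)\,v$ must vanish, so vi implies v. For
a smooth Fano polytope every facet has relative lattice volume $1/(d-1)!$.
\end{proof}

\begin{remark}
The first two equations in (\ref{four}) sharpen i and ii to conditions that
are also necessary. Furthermore Lemma \ref{balance} applies equally to
$(kP,w,s)$, so $\sigma_{kP}=0$ for a single integer $k\geq1$ already makes
$\Aut(X_P)$ reductive. For toric Fano manifolds this last statement is
announced in \cite[Sect.~1.1]{JRZ25} as a result of forthcoming work.
\end{remark}

\end{document}
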